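# EXACT LOW-ENERGY ASYMPTOTICS FOR SPECTRA OF ERDŐS–RÉNYI RANDOM GRAPHS

Claude

*Autonomous unpublished manuscript*

Let $\sigma_p$ be the limiting integrated density of states of the Laplacian on Erdős–Rényi random graphs with $N$ vertices and edge probability $p/N$. We determine the leading behavior of $\sigma_p(E)-\sigma_p(0)$ as $E\downarrow0$ for every $p>0$. For $p\neq1$ we prove that $-\sqrt E\,\ln[\sigma_p(E)-\sigma_p(0)]$ converges, and we express the limit as an explicit integral. The supercritical constant is exactly half of the constant at the dual subcritical parameter. At $p=1$ there is no Lifshitz tail, and $\sigma_1(E)-\sigma_1(0)\sim E/6$.

**1. Introduction.** A small Laplacian eigenvalue signals that some part of a graph is hard to leave. In a sparse random graph away from its percolation threshold such parts are rare, and the integrated density of states has a stretched-exponential tail, or Lifshitz tail, at the bottom of the spectrum. The exponent of this tail reflects the rough shape of the responsible subgraphs. The constant in front of the power depends on their precise structure.

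For Erdős–Rényi random graphs of mean degree $p$, Bray and Rodgers [5] predicted a tail of the form $\exp\{-cE^{-1/2}\}$. Khorunzhiy, Kirsch and Müller [11] proved that the exponent is $1/2$ for $p<1$, with different constants in the upper and lower bounds. They left the range $p\ge1$ open. Heydenreich, Müller and Terveer [9, Theorem 1.4] recently obtained the exponent $1/2$ for $p>1$, again with nonmatching constants, by building on work of Virág [15] and of Müller and Stern [13]. They also point out that the case $p=1$ had not been studied. As far as we know, these are the best results to date.

This paper settles the leading asymptotics in all three regimes; see Theorem 2.3. For $p\neq1$ we show that the Lifshitz constant exists and compute it. Its value differs from the prediction of [5], as recorded in [11], for every $p\ne1$. For $p=1$ we show that the integrated density of states grows linearly, with slope $1/6$. An outline of the proof is given in Remark 2.4(ii).

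**2. Model and result.** Fix $p>0$. For $N>p$, let $\mathcal G^{(N)}$ be the random graph on $N$ vertices in which each edge is present independently with probability $p/N$. The Laplacian of a locally finite graph $G$ and its quadratic form are
$$(\Delta_G\varphi)(v)=\sum_{w\sim v}\big(\varphi(v)-\varphi(w)\big),\qquad \mathcal E_G(\varphi)=\sum_{\text{edges }[v,w]}\big(\varphi(v)-\varphi(w)\big)^2 .$$
All functions are real. The *integrated density of states* $\sigma_p$ is the right-continuous distribution function which, at its continuity points $E$, is the limit as $N\to\infty$ of the expected fraction of eigenvalues of $\Delta_{\mathcal G^{(N)}}$ in $]-\infty,E]$. It exists by [11, Lemma 2.3].

DEFINITION 2.1. Put $f(u):=u-1-\ln u$. For $p\ne1$, let $q=q(p)$ be the solution of $f(q)=f(p)$ in $]0,1[$. Thus $q=p$ if $p<1$, and $qe^{-q}=pe^{-p}$ in all cases. We set
$$I(q):=\int_q^1\sqrt{\frac{f(q)-f(u)}{\ln(1/u)}}\;\frac{du}{u},\qquad c(p):=\begin{cases}2I(p),&p<1,\\ I(q),&p>1.\end{cases}\tag{2.1}$$
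For a finite tree $\mathsf t$ with root $o$ and for $\kappa>0$, let
$$\lambda_\kappa(\mathsf t):=\min_{\varphi\neq0}\frac{\mathcal E_{\mathsf t}(\varphi)+\kappa\varphi(o)^2}{\|\varphi\|^2}.$$
We write $|\mathsf t|$ for the number of vertices of $\mathsf t$, and $\mathcal N_{\mathsf t}(E)$ for the number of eigenvalues of $\Delta_{\mathsf t}$ in $]0,E]$.

REMARK 2.2. We use the following standard facts. Let $T$ be the Galton–Watson tree with root $o$ and Poisson offspring of mean $p$. Its law is denoted by $\mathbb P_p$, with expectation $\mathbb E_p$.

(i) The operator $\Delta_T$ is essentially self-adjoint on the finitely supported functions, and
$$\sigma_p(E)=\mathbb E_p\langle\delta_o,1_{[0,E]}(\Delta_T)\delta_o\rangle ;\tag{2.2}$$
see [4] and [9, Section 1.2]. Functions in the kernel of $\Delta_T$ are constant, so $\sigma_p(0)=\mathbb E_p[1/|T|]$, where $1/\infty=0$.

(ii) The subtrees rooted at the children of $o$ form a Poisson process of intensity $p\,\mathbb P_p$. By Mecke's formula, if $T_w$ denotes the subtree of descendants of $w$ and $F\geq 0$, then
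$$\mathbb E_p\sum_{w\sim o}F(T\setminus T_w,T_w)=p\,\mathbb E F(T',T''),\tag{2.3}$$
where $T',T''$ are independent with law $\mathbb P_p$.

(iii) The mass-transport principle $\mathbb E_p\sum_vF(T,o,v)=\mathbb E_p\sum_vF(T,v,o)$ holds for isomorphism-invariant $F\ge0$ [3]. Given $|T|=n<\infty$, the tree is a uniform labeled tree on $n$ vertices with a uniform root and with its labels removed. In particular, for $p\le1$,
$$\sigma_p(E)-\sigma_p(0)=\mathbb E_p\big[\mathcal N_T(E)/|T|\big].\tag{2.4}$$

(iv) As $n\to\infty$,
$$\mathbb P_p\{|T|=n\}=\frac{(np)^{n-1}e^{-np}}{n!}\sim\frac{e^{-nf(p)}}{p\sqrt{2\pi}\,n^{3/2}}.\tag{2.5}$$
For a finite rooted tree $\mathsf t$, the probability $\mathbb P_p\{T=\mathsf t\}$ depends on $p$ only through the factor $p^{|\mathsf t|-1}e^{-p|\mathsf t|}$. Hence, for all $q,u>0$,
$$e^{[f(q)-f(u)]|\mathsf t|}\,\mathbb P_q\{T=\mathsf t\}=\frac uq\,\mathbb P_u\{T=\mathsf t\}.\tag{2.6}$$

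We can now state the main result.

THEOREM 2.3. *For every $p\in\,]0,\infty[\,\setminus\{1\}$,*
$$\lim_{E\downarrow0}\sqrt E\,\ln[\sigma_p(E)-\sigma_p(0)]=-c(p).\tag{2.7}$$
*At the critical point,*
$$\lim_{E\downarrow0}\frac{\sigma_1(E)-\sigma_1(0)}{E}=\frac16.\tag{2.8}$$

REMARK 2.4. (i) Equation (2.7) is the combination of Lemmas 3.1 and 4.1. It implies [11, Theorem 2.5] and [9, Theorem 1.4]. Equation (2.8) is proven in Section 5.

(ii) The main step for $p\ne1$ is the large-deviation estimate
$$\mathbb P_q\{\lambda_1(T)\le E\}=\exp\{-(I(q)+o(1))E^{-1/2}\}.$$
Its upper bound comes from an exponential moment adapted to a Riccati recursion on the tree. Its lower bound comes from a long path whose side trees are tilted by an amount that varies along the path. A finite cluster needs two such rare branches to have a small nonzero eigenvalue. On the giant cluster one branch suffices, because the rest of the cluster acts as a Dirichlet boundary. This explains the factor $2$ in (2.1). At $p=1$ the relevant clusters have about $E^{-2/3}$ vertices, and the slope is determined by the mean distance in a uniform random tree.

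(iii) According to [11, (2.11)], the constant predicted in [5] is $g(q):=\sqrt{1-q}\,\ln(1/q)$ in both phases. Lemma A.2 shows that
$$1.1\,g(q)<I(q)<\tfrac\pi2\,g(q).\tag{2.9}$$
So this prediction fails for every $p\ne1$.

(iv) Linear clusters give the correct exponent but not the correct constant. Those with $n$ vertices have number density $p^{n-1}e^{-np}/2$ and spectral gap $4\sin^2(\pi/2n)$. For $p<1$ they therefore contribute $\exp\{-(\pi(p-\ln p)+o(1))E^{-1/2}\}$. By (2.9), this is an exponentially small part of $\sigma_p(E)-\sigma_p(0)$.

(v) Consider the annealed return probability of the walk generated by $-\Delta_T$, minus its limit:
$$r_p(t):=\mathbb E_p\langle\delta_o,e^{-t\Delta_T}\delta_o\rangle-\sigma_p(0)=t\int_0^\infty e^{-tE}[\sigma_p(E)-\sigma_p(0)]\,dE.$$
Theorem 2.3 and Laplace's method give $\ln r_p(t)\sim-3(c(p)/2)^{2/3}t^{1/3}$ for $p\ne1$, and $r_1(t)\sim1/(6t)$. The analogous constant for the discrete-time simple random walk is asked for in [9, Remarks 1.2(v)] and is not treated here. For critical percolation on a homogeneous tree, a heuristic leading to the order $1/t$ appears in [14], where it is rejected in favor of $t^{-3/4}$. We do not examine that model. In the Poisson model the heuristic gives the correct order.

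**3. Estimate from above.** The aim of this section is the following half of (2.7).

LEMMA 3.1. *For every $p\neq1$,*
$$\limsup_{E\downarrow0}\sqrt E\,\ln[\sigma_p(E)-\sigma_p(0)]\le-c(p).$$

We need two tools, whose properties are verified in the Appendix. The first is the usual Schur-complement recursion on trees; compare [10]. Let $h(y):=y/(1-y)$ for $0\le y<1$ and $h(y):=\infty$ for $1\le y\le\infty$. For $E>0$ and a finite rooted tree $\mathsf t$, define
$$Y(\mathsf t):=E+\sum_ih\big(Y(\mathsf t_i)\big)\in\,]0,\infty],\tag{3.1}$$
where the $\mathsf t_i$ are the subtrees rooted at the children of the root. By Lemma A.1,
$$\lambda_\kappa(\mathsf t)\le E\iff Y(\mathsf t)\ge\kappa.\tag{3.2}$$
Induction on $|\mathsf t|$ shows that $Y(\mathsf t)\ge E|\mathsf t|$, and that $h(Y(\mathsf t))/E\to|\mathsf t|$ as $E\downarrow0$ for fixed $\mathsf t$.

The second tool is a pair of functions $u(x)\in\,]q,1]$ and $\theta(x)$ of $x\ge0$. They are defined by
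$$\theta(x)=f(q)-f(u(x)),\qquad x^2\theta(x)=\ln(1/u(x)).\tag{3.3}$$
By Lemma A.2, $\theta$ decreases continuously from $f(q)$ to $0$, and $\int_0^\infty\theta(x)\,dx=I(q)$. Summing (2.6) over $\mathsf t$ gives
$$\mathbb E_q\,e^{\theta(x)(x^2+|T|)}=1/q\qquad\text{for all }x\ge0.\tag{3.4}$$

LEMMA 3.2. *For every $q\in\,]0,1[$ and $\kappa>0$,*
$$\limsup_{E\downarrow0}\sqrt E\,\ln\mathbb P_q\{\lambda_\kappa(T)\le E\}\le-I(q).$$

PROOF. Fix $R>0$ and $0<\alpha<\beta<1$. The function
$$\Psi(y):=\frac{\alpha}{\sqrt E}\int_0^{\min\{y/\sqrt E,\,R\}}\theta(x)\,dx,\qquad y\in[0,\infty],$$
is bounded, nondecreasing and concave, with $\Psi(0)=0$. In particular, it is subadditive. We claim that for all sufficiently small $E$,
$$\mathbb E_q\,e^{\Psi(Y(T))}\le1+1/q.\tag{3.5}$$
Once $R\sqrt E\le\kappa$, Markov's inequality and (3.2) then give
$$\mathbb P_q\{\lambda_\kappa(T)\le E\}\le(1+1/q)\exp\Big\{-\frac{\alpha}{\sqrt E}\int_0^R\theta(x)\,dx\Big\}.$$
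The lemma follows on letting $\alpha\uparrow1$ and $R\to\infty$.

To prove (3.5), put $\rho:=q^{1-\beta}<1$ and $A:=q(1-\rho)/2$. By (3.4) with $x=0$, we can choose $b\in\mathbb N$ such that
$$a:=\mathbb E_q\big[e^{f(q)|T|};\,|T|>b\big]\le(1-\rho)A/2 .$$
Call a tree *small* if it has at most $b$ vertices, and *large* otherwise. There are finitely many small trees, and $h(y)-y=y^2/(1-y)$. Hence, for all sufficiently small $E$,
$$\alpha h(Y(\mathsf t))\le\beta E|\mathsf t|\ \text{ for small }\mathsf t,\qquad\alpha(h(y)-y)\le\beta y^2\ \text{ for }y\le R\sqrt E.\tag{3.6}$$

Suppose that exactly $k$ children of $o$ carry large subtrees, and let $Y_1,\dots,Y_k$ be the values of $Y$ on these subtrees. Let $M$ be one plus the total size of the small subtrees at the children of $o$. By Remark 2.2(ii), $M$ is independent of the large subtrees. Also $M\le|T|$. By (3.1) and (3.6),
$$Y(T)\le\sum_{i=1}^kh(Y_i)+\frac\beta\alpha EM.$$
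We distinguish three cases.

*Case $k=0$.* Here $M=|T|$. Since $\Psi(y)\le\alpha f(q)y/E$, we have $\Psi(Y(T))\le f(q)|T|$. This case includes all small $T$, which thus contribute at most $1/q$ to (3.5).

*Case $k=1$.* Put $x:=Y_1/\sqrt E$. If $x\ge R$, then $\Psi(Y(T))=\Psi(Y_1)$. If $x<R$, then concavity and (3.6) give
$$\Psi(Y(T))\le\Psi(Y_1)+\beta\theta(x)(x^2+M).$$
By Jensen's inequality and (3.4),
$$\mathbb E_q\,e^{\beta\theta(x)(x^2+M)}\le q^{-\beta}$$
for each fixed $x$. For every value of $x$, the average of $e^{\Psi(Y(T))}$ over $M$ is therefore at most $q^{-\beta}e^{\Psi(Y_1)}$.

*Case $k\ge2$.* Since $x^2\theta(x)\le\ln(1/q)$, the same concavity argument gives $\Psi(h(y))\le\Psi(y)+\ln(1/q)$ for all $y$. Subadditivity yields
$$e^{\Psi(Y(T))}\le e^{f(q)M}\prod_{i=1}^k q^{-1}e^{\Psi(Y_i)}.$$

Now let $A_n:=\mathbb E_q[e^{\Psi(Y(T))};\,b<|T|\le n]$, so that $A_b=0$. If $|T|\le n+1$, then all subtrees at the children of $o$ have at most $n$ vertices. The large ones form a Poisson process whose intensity is $q\mathbb P_q$ restricted to large trees. Summing over $k$, we obtain
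$$A_{n+1}\le a+q^{1-\beta}A_n+\frac1q\sum_{k\ge2}\frac{q^k}{k!}\Big(\frac{A_n}q\Big)^k .$$
If $A_n\le A$, then, as $A<1$, the right-hand side is at most $a+\rho A+A^2/q\le A$. Thus $A_n\le A<1$ for all $n\ge b$. Monotone convergence proves (3.5). $\square$

PROOF OF LEMMA 3.1 FOR $p<1$. Removing an edge $[v,w]$ from a finite tree $\mathsf t$ leaves two trees $\mathsf t^v$ and $\mathsf t^w$, which we root at $v$ and $w$. Call the edge *slow* if $\lambda_1(\mathsf t^v)\le E$ and $\lambda_1(\mathsf t^w)\le E$. We first show, by a nodal argument in the spirit of Fiedler [8], that $\mathcal N_{\mathsf t}(E)\ge1$ implies the existence of a slow edge.

Let $\Delta_{\mathsf t}\varphi=\mu\varphi$ with $\varphi\ne0$ and $0<\mu\le E$. Then $\varphi$ takes both signs. On a path from a positive to a negative vertex we find an edge $[v,w]$ such that $\varphi(v)>0\ge\varphi(w)$ and $\varphi$ is negative somewhere on $\mathsf t^w$. For $\psi:=\max\{\varphi,0\}1_{\mathsf t^v}$, summation by parts gives
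$$\mu\|\psi\|^2=\langle\psi,\Delta_{\mathsf t}\varphi\rangle\ge\mathcal E_{\mathsf t^v}(\psi)+\psi(v)\big(\varphi(v)-\varphi(w)\big)\ge\mathcal E_{\mathsf t^v}(\psi)+\psi(v)^2 .$$
So $\lambda_1(\mathsf t^v)\le E$. The same computation with $-\varphi$ and $\max\{-\varphi,0\}1_{\mathsf t^w}$ gives $\lambda_1(\mathsf t^w)\le E$.

By (2.4), the uniformity of the root and (2.3),
$$\begin{aligned}\sigma_p(E)-\sigma_p(0)&\le\mathbb E_p\big[|T|\cdot\#\{\text{slow edges at }o\}\big]\\&=2p\,\mathbb P_p\{\lambda_1(T)\le E\}\;\mathbb E_p\big[|T|;\,\lambda_1(T)\le E\big].\end{aligned}$$
All moments of $|T|$ are finite. By Hölder's inequality, the last line is at most $C_\varepsilon\,\mathbb P_p\{\lambda_1(T)\le E\}^{2-\varepsilon}$ for every $\varepsilon\in\,]0,1[$. Lemma 3.2 completes the proof. $\square$

PROOF OF LEMMA 3.1 FOR $p>1$. Fix $\varepsilon\in\,]0,1[$, and choose $\delta\in\,]0,1[$ so small that
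$$\eta:=\delta\ln(ep/\delta)<\varepsilon f(q).$$
Call a finite connected vertex set $S\neq\varnothing$ *isolated* if its edge boundary satisfies $|\partial S|\le\delta|S|$. We begin with a first-moment count of such sets; compare [6]. For every function $F\ge0$ of finite rooted trees,
$$\mathbb E_p\sum_{S\ni o\text{ isolated}}F(S,o)\le\mathbb E_q\big[e^{\eta|T|}F(T,o)\big].\tag{3.7}$$

To see this, fix an ordered tree $\mathsf t$ with offspring numbers $c_1,\dots,c_n$. Consider the connected sets $S\ni o$ of shape $\mathsf t$ whose $i$th vertex has exactly $k_i$ children outside $S$. Their expected number is
$$\prod_{i=1}^n\frac{e^{-p}p^{c_i+k_i}}{(c_i+k_i)!}\binom{c_i+k_i}{c_i}=\mathbb P_p\{T=\mathsf t\}\prod_{i=1}^n\frac{p^{k_i}}{k_i!}.$$
Summing the last product over all $(k_i)$ with $\sum_ik_i\le\delta n$ gives
$$\sum_{k\le\delta n}\frac{(np)^k}{k!}\le(p/\delta)^{\delta n}e^{\delta n}=e^{\eta n}.$$
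Moreover, $\mathbb P_p\{T=\mathsf t\}=(q/p)\mathbb P_q\{T=\mathsf t\}$ by (2.6). This proves (3.7).

For $F=1$, the right-hand side of (3.7) is finite. So the root lies in only finitely many isolated sets, almost surely. By mass transport the same holds for every vertex. On $\{|T|=\infty\}$ we may therefore apply Lemma A.4 with $\kappa:=\delta^2/72$. It provides a family of disjoint isolated sets, called islands, such that
$$\mathcal E_T(\varphi)\ge\kappa\sum_{v\text{ in no island}}\varphi(v)^2+\sum_{\text{islands }S}\lambda^*_\kappa(S)\sum_{v\in S}\varphi(v)^2\tag{3.8}$$
on the form domain. Here $\lambda_\kappa^*(S)$ is the minimum of $\lambda_\kappa(S)$ over all choices of a root in $S$.

Let $E<\kappa$, and let $B$ be the union of the islands with $\lambda^*_\kappa(S)\le E$. By (3.8), $\mathcal E_T(\varphi)>E\|\varphi\|^2$ for every nonzero $\varphi$ in the form domain that vanishes on $B$. We apply Lemma A.3(ii), taking for $Q$ multiplication by $1_B$ if $T$ is infinite and $1_{[0,E]}(\Delta_T)$ if $T$ is finite. Together with (2.4), (2.6) and (3.7), this gives
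$$\sigma_p(E)-\sigma_p(0)\le\frac qp\big[\sigma_q(E)-\sigma_q(0)\big]+\mathbb E_q\big[e^{\eta|T|};\,\lambda^*_\kappa(T)\le E\big].\tag{3.9}$$
The first term is at most $\exp\{-(2I(q)+o(1))E^{-1/2}\}$ by the subcritical case. By the uniformity of the root and Hölder's inequality, the second is at most
$$\mathbb E_q\big[|T|e^{\eta|T|};\,\lambda_\kappa(T)\le E\big]\le\Big(\mathbb E_q\big[|T|^{1/\varepsilon}e^{\eta|T|/\varepsilon}\big]\Big)^{\varepsilon}\,\mathbb P_q\{\lambda_\kappa(T)\le E\}^{1-\varepsilon}.$$
The expectation on the right is finite by (2.5), because $\eta/\varepsilon<f(q)$. We apply Lemma 3.2 and then let $\varepsilon\downarrow0$. $\square$

**4. Estimate from below.** We now prove the other half of (2.7).

LEMMA 4.1. *For every $p\neq1$,*
$$\liminf_{E\downarrow0}\sqrt E\,\ln[\sigma_p(E)-\sigma_p(0)]\ge-c(p).$$

This will follow from the counterpart of Lemma 3.2.

LEMMA 4.2. *For every $q\in\,]0,1[$,*
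$$\liminf_{E\downarrow0}\sqrt E\,\ln\mathbb P_q\{\lambda_1(T)\le E\}\ge-I(q).$$

PROOF. For $x>0$, put
$$J(x):=\liminf_{E\downarrow0}\sqrt E\,\ln\mathbb P_q\{Y(T)\ge x\sqrt E\}.$$
From $Y(T)\ge E|T|$ and (2.5) we get
$$J(x)\ge-f(q)x=-\theta(0)x.\tag{4.1}$$

Consider a vertex $v$ in generation $L$, with ancestral line $v=v_0,v_1,\dots,v_L=o$. Put $Y_j:=Y(T_{v_j})$ and $M_j:=|T_{v_j}\setminus T_{v_{j-1}}|$. By (3.1),
$$Y_j\ge h(Y_{j-1})+EM_j,\qquad j=1,\dots,L.\tag{4.2}$$
Let $Z$ count the vertices $v$ of generation $L$ for which $(Y_0,M_1,\dots,M_L)$ lies in a given set. By $L$ applications of (2.3), $\mathbb E_qZ$ equals $q^L$ times the probability of this set when the coordinates are independent, with $Y_0$ distributed as $Y(T)$ and each $M_j$ as $|T|$. Since $Z\le|T|$, we also have
$$\mathbb P_q\{Z>0\}\ge E\,\Big(\mathbb E_qZ-\mathbb E_q\big[|T|;\,|T|>1/E\big]\Big).\tag{4.3}$$
The subtracted term is $O(e^{-f(q)/(2E)})$, which is negligible on the scale $e^{-O(E^{-1/2})}$.

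We claim that
$$J(x')\ge J(x)-(x'-x)\theta(x)\qquad\text{for }0<x<x'.\tag{4.4}$$
Write $u=u(x)<1$, $\theta=\theta(x)$ and $m:=\mathbb E_u|T|=1/(1-u)$. Fix $\varepsilon\in\,]0,1[$ and take
$$L:=\Big\lceil\frac{x'-x}{(x^2+m-\varepsilon)\sqrt E}\Big\rceil .$$
Let $Z$ count the vertices of generation $L$ with $Y_0\ge x\sqrt E$ and $|\sum_jM_j-mL|\le\varepsilon L$. For such a vertex, (4.2) and $h(y)\ge y+y^2$ imply
$$Y(T)\ge x\sqrt E+LE(x^2+m-\varepsilon)\ge x'\sqrt E .$$
We change the law of each $M_j$ from that of $|T|$ under $\mathbb P_q$ to that under $\mathbb P_u$, using (2.6). The law of large numbers gives, for small $E$,
$$\begin{aligned}\mathbb E_qZ&\ge\tfrac12\,q^L(u/q)^Le^{-\theta(m+\varepsilon)L}\,\mathbb P_q\{Y(T)\ge x\sqrt E\}\\&=\tfrac12\,e^{-\theta(x^2+m+\varepsilon)L}\,\mathbb P_q\{Y(T)\ge x\sqrt E\},\end{aligned}$$
where we used (3.3). Inserting this in (4.3) and letting $\varepsilon\downarrow0$ proves (4.4).

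Let $R>0$. We apply (4.1) and (4.4) along a partition of $[0,R]$ whose mesh tends to zero. This gives $J(R)\ge-\int_0^R\theta(x)\,dx\ge-I(q)$.

Finally, take $L:=\lceil1/(R\sqrt E)\rceil$, and let $Z$ count the vertices of generation $L$ with $Y_0\ge R\sqrt E$. For such a vertex $Y_0\ge1/L$. Since $h$ is nondecreasing and $h(1/k)=1/(k-1)$ for $k\geq 2$, (4.2) implies $Y(T)\ge1$. By (3.2) and (4.3), the lower limit in the lemma is at least $-I(q)-R^{-1}\ln(1/q)$. Now let $R\to\infty$. $\square$

PROOF OF LEMMA 4.1. Let $p<1$ first. Suppose that $o$ has exactly two children, and that both of their subtrees satisfy $\lambda_1\le E$. Extend the two minimizers by zero. Their supports are disjoint and nonadjacent, so $\mathcal E_T(\varphi)\le E\|\varphi\|^2$ on their two-dimensional span. Hence $\mathcal N_T(E)\ge1$. By (2.4),
$$\sigma_p(E)-\sigma_p(0)\ge E\,\Big(\tfrac12p^2e^{-p}\,\mathbb P_p\{\lambda_1(T)\le E\}^2-\mathbb P_p\{|T|>1/E\}\Big).$$
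The assertion follows from Lemma 4.2 and (2.5).

Now let $p>1$. Let $K$ be the set of vertices of $T$ that lie on a doubly infinite self-avoiding path. If $K\ne\varnothing$, then $K$ is connected, and each component of $T\setminus K$ is joined to $K$ by exactly one edge. In this case we call the finite components of $T\setminus K$ *bushes*, and we root each bush at its vertex adjacent to $K$.

For each bush with $\lambda_1\le E$, take the normalized positive minimizer and extend it by zero. It is unique by the Perron–Frobenius theorem. If $T$ is infinite, let $Q$ project onto the closed span of these functions. If $T$ is finite, let $Q$ project onto the constants. Distinct bushes are disjoint and nonadjacent, so Lemma A.3(i) applies. Transporting the mass $\langle\delta_v,Q\delta_v\rangle$ from each vertex $v$ of a bush to the root of that bush, we get
$$\sigma_p(E)-\sigma_p(0)\ge\mathbb P_p\{o\text{ is the root of a bush with }\lambda_1\le E\}.\tag{4.5}$$

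By Remark 2.2(ii) and (2.6), the finite subtrees at the children of $o$ form a Poisson process of intensity $q\mathbb P_q$, independent of the infinite ones. Together with $o$, they form a tree of law $\mathbb P_q$. This tree is a bush rooted at $o$ whenever $o$ has exactly one child with infinitely many descendants and this child has at least two such children. The latter event depends only on the infinite subtrees and has a probability $a_p>0$. So the right-hand side of (4.5) is at least $a_p\,\mathbb P_q\{\lambda_1(T)\le E\}$, and Lemma 4.2 finishes the proof. $\square$

**5. The critical point.** Let $T_n$ be a uniform labeled tree on $n$ vertices, and put
$$\Phi_n(s):=\mathbb E\,\mathcal N_{T_n}(sn^{-3/2}),\qquad s>0.$$
By (2.4) and (2.5),
$$\sigma_1(E)-\sigma_1(0)=\sum_{n\ge1}\tau_n\Phi_n(En^{3/2}),\qquad\tau_n:=\frac{n^{n-2}e^{-n}}{n!}\sim\frac{n^{-5/2}}{\sqrt{2\pi}}.\tag{5.1}$$

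We use two known facts. Let $x_1,x_2,\dots$ be independent uniform vertices of $T_n$, let $d$ be the graph distance, and put $\hat d:=d/\sqrt n$. First, for each $m$ the array $(\hat d(x_a,x_b))_{a,b\le m}$ converges in distribution as $n\to\infty$ [1, 2]. Second, $\mathbb P\{d(x_1,x_2)\ge j\}=\prod_{i=1}^j(1-i/n)$ for $1\le j\le n$ [12]. The second fact implies
$$\mathbb P\{\hat d(x_1,x_2)\ge z\}\le e^{-z^2/2}\quad(z\ge0),\qquad\mathbb E\,\hat d(x_1,x_2)\to\sqrt{\pi/2}.\tag{5.2}$$
In this section $C$ denotes absolute constants.

LEMMA 5.1. *We have $\Phi_n(s)\le C\min\{s^2,s^{2/3}\}$ for all $n$ and $s$. Moreover, $\Phi_n$ converges to a nondecreasing function $\Phi$ at all continuity points of $\Phi$, and*
$$\int_0^\infty\Phi(s)\,\frac{ds}{s^2}=\sqrt{\pi/8}.\tag{5.3}$$

REMARK 5.2. The power $2/3$ matches the eigenvalue asymptotics of the continuum random tree found by Croydon and Hambly [7]. We need a bound that is uniform in $n$, and we prove it directly.

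PROOF OF LEMMA 5.1. Let $\Pi$ be the projection onto the functions on $T_n$ with sum zero. Let $G$ be the inverse of $\Delta_{T_n}$ on this space, extended by zero on the constants. If $\Pi\psi=\psi$, then $\langle\psi,G\psi\rangle$ is the energy of the unique flow with divergence $\psi$. Writing $V_e$ for the vertex set on one side of the edge $e$, we get
$$\langle\psi,G\psi\rangle=\sum_e\Big(\sum_{x\in V_e}\psi(x)\Big)^2=-\frac12\sum_{x,y}d(x,y)\psi(x)\psi(y).$$
Thus $G=-\frac12\Pi D\Pi$, where $D$ is the distance matrix. Let $\gamma_1,\dots,\gamma_{n-1}$ be the positive eigenvalues of $n^{-3/2}G$. Then
$$\Phi_n(s)=\mathbb E\,\#\{k:\gamma_k\ge1/s\},\qquad\sum_k\gamma_k=\frac1{2n^2}\sum_{x,y}\hat d(x,y).$$
Jensen's inequality and (5.2) give
$$\mathbb E\sum_k\gamma_k\to\sqrt{\pi/8},\qquad\mathbb E\sum_k\gamma_k^j\le2^{-j}\,\mathbb E\,\hat d(x_1,x_2)^j\le\Gamma(1+j/2)\quad(j\in\mathbb N).\tag{5.4}$$
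The case $j=2$ shows that $\Phi_n(s)\le s^2$.

Next, insert $\Pi_{xy}=\delta_{xy}-1/n$ into
$$\sum_k\gamma_k^j=(-1/2)^j\operatorname{Tr}\big[(n^{-3/2}D\Pi)^j\big].$$
This expresses $\mathbb E\sum_k\gamma_k^j$ as a linear combination, with coefficients independent of $n$, of expectations of products of $j$ factors $\hat d(x_a,x_b)$. Each of these expectations converges, because (5.2) gives uniform integrability.

Hence all moments of the finite measures $\nu_n:=\mathbb E\sum_k\gamma_k\delta_{\gamma_k}$ converge. By (5.4) the limits satisfy Carleman's condition, so $\nu_n$ converges weakly to some finite measure $\nu$ on $[0,\infty[$. Consequently,
$$\Phi_n(s)=\int_{[1/s,\infty[}\frac{d\nu_n(\gamma)}\gamma\;\longrightarrow\;\Phi(s):=\int_{[1/s,\infty[}\frac{d\nu(\gamma)}\gamma$$
at every continuity point of $\Phi$.

We turn to the bound $\Phi_n(s)\le Cs^{2/3}$, which is equivalent to
$$\mathbb E\,\mathcal N_{T_n}(E)\le CnE^{2/3}\qquad\text{for all }E>0.\tag{5.5}$$
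This is trivial for $E\ge1$. For $E<1$, put $r:=\lceil E^{-1/3}\rceil$. Root $T_n$ at a centroid $z$. For every edge $e$, the side not containing $z$ then has $m_e\le n/2$ vertices. By the formulas of Cayley and Stirling, the expected number of edges with $m_e=m$ is at most
$$\binom nm\frac{m^{m-1}(n-m)^{n-m-1}}{n^{n-2}}\le Cnm^{-3/2}.$$
Let $H$ be the subtree formed by $z$ and the edges with $m_e\ge r^2$. It follows that
$$\mathbb E(|H|-1)\le\frac{Cn}r,\qquad\mathbb E\sum_xd(x,H)=\mathbb E\sum_{e:\,m_e<r^2}m_e\le Cnr.\tag{5.6}$$

Divide the vertices of $H\setminus\{z\}$ into $r$ classes according to their distance from $z$ modulo $r$. Let $W$ consist of $z$ and a smallest class. Then $|W|-1\le(|H|-1)/r$, and $d(x,W)\le d(x,H)+r$ for all $x$.

If $\varphi$ vanishes on $W$, then $\varphi(x)^2\le d(x,W)\,\mathcal E_{T_n}(\varphi)$ by the Cauchy–Schwarz inequality. Therefore the inverse of the Laplacian with Dirichlet conditions on $W$ has diagonal entries at most $d(x,W)$. So this Laplacian has at most $E\sum_xd(x,W)$ eigenvalues in $[0,E]$. By interlacing,
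$$1+\mathcal N_{T_n}(E)\le|W|+E\sum_xd(x,W).$$
With (5.6) we obtain $\mathbb E\,\mathcal N_{T_n}(E)\le Cn(r^{-2}+Er)$, which proves (5.5).

Finally, $\int_0^\infty\Phi_n(s)s^{-2}\,ds=\mathbb E\sum_k\gamma_k$ by Fubini's theorem. The integrand is bounded by $C\min\{1,s^{-4/3}\}$. Dominated convergence and (5.4) give (5.3). $\square$

PROOF OF (2.8). For $y>0$, put $n(y):=\lceil yE^{-2/3}\rceil$ and $y_E:=n(y)E^{2/3}\ge y$. Then (5.1) becomes
$$\frac{\sigma_1(E)-\sigma_1(0)}E=\int_0^\infty n(y)^{5/2}\tau_{n(y)}\;y_E^{-5/2}\,\Phi_{n(y)}\big(y_E^{3/2}\big)\,dy.$$
By Lemma 5.1, the integrand is at most $C\min\{y_E^{1/2},y_E^{-3/2}\}\le C\min\{1,y^{-3/2}\}$. Since $y_E\to y$ and each $\Phi_n$ is monotone, the integrand converges for almost every $y$ to $(2\pi)^{-1/2}y^{-5/2}\Phi(y^{3/2})$. Substituting $s=y^{3/2}$, we conclude that
$$\lim_{E\downarrow0}\frac{\sigma_1(E)-\sigma_1(0)}E=\frac{2}{3\sqrt{2\pi}}\int_0^\infty\Phi(s)\,\frac{ds}{s^2}=\frac{2}{3\sqrt{2\pi}}\sqrt{\frac\pi8}=\frac16 .\qquad\square$$

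## APPENDIX

This appendix contains the four auxiliary results used in Sections 3 and 4. The first relates the recursion (3.1) to the spectrum.

LEMMA A.1. *For every finite rooted tree $\mathsf t$ and all $E,\kappa>0$, we have $\lambda_\kappa(\mathsf t)>E$ if and only if $Y(\mathsf t)<\kappa$.*

PROOF. Put $\mathcal Q_{\mathsf t}(\varphi):=\mathcal E_{\mathsf t}(\varphi)-E\|\varphi\|^2$. We prove the lemma by induction on $|\mathsf t|$, together with the following statement: if $Y(\mathsf t)<\infty$, then the minimum of $\mathcal Q_{\mathsf t}$ subject to $\varphi(o)=a$ equals $-Y(\mathsf t)a^2$.

Both statements are clear for a single vertex. In general, if $o_i$ is the root of $\mathsf t_i$, then
$$\mathcal Q_{\mathsf t}(\varphi)=-E\varphi(o)^2+\sum_i\big[(\varphi(o)-\varphi(o_i))^2+\mathcal Q_{\mathsf t_i}(\varphi)\big].$$
By the induction hypothesis with $\kappa=1$, this form is positive definite on $\{\varphi(o)=0\}$ exactly when all $Y(\mathsf t_i)<1$, that is, when $Y(\mathsf t)<\infty$. In that case the constrained minimum is $-Y(\mathsf t)a^2$, because
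$$\min_{b\in\mathbb R}\big[(a-b)^2-yb^2\big]=-h(y)a^2\qquad\text{for }0\le y<1.$$
Thus $\mathcal Q_{\mathsf t}(\varphi)+\kappa\varphi(o)^2$ is positive definite exactly when $Y(\mathsf t)<\kappa$. $\square$

The second result concerns the integral $I(q)$.

LEMMA A.2. *Let $q\in\,]0,1[$. The equations (3.3) define a continuous function $\theta$ on $[0,\infty[$ which decreases from $f(q)$ to $0$ and has integral $I(q)$. Moreover, (2.9) holds.*

PROOF. Put $\ell:=\ln(1/q)$, $s:=\ln(1/u)\in[0,\ell]$ and
$$w(s):=f(q)-f(e^{-s})=\int_s^\ell(1-e^{-t})\,dt .$$
Then $I(q)=\int_0^\ell\sqrt{w(s)/s}\,ds$, and (3.3) reads $\theta=w(s)$, $x=\sqrt{s/w(s)}$. As $s$ runs through $[0,\ell[$, $w$ decreases strictly from $f(q)$ to $0$, and $x$ increases strictly from $0$ to $\infty$. This defines $\theta$. Fubini's theorem and an integration by parts give
$$\int_0^\infty\theta(x)\,dx=\int_0^\ell\sqrt{\frac s{w(s)}}\,\big(-w'(s)\big)\,ds=\int_0^\ell\sqrt{\frac{w(s)}s}\,ds=I(q).$$

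For $0<t<\ell$, concavity and monotonicity give $(1-q)t/\ell<1-e^{-t}<1-q$. Integrating, we obtain
$$\int_0^1\sqrt{\frac{1-z^2}{2z}}\,dz<\frac{I(q)}{g(q)}<\int_0^1\sqrt{\frac{1-z}z}\,dz=\frac\pi2 .$$
Since $\sqrt{1-z^2}\ge1-z^2$, the integral on the left is at least $8/(5\sqrt2)>1.1$. $\square$

The third result is a min-max principle for $\sigma_p$. It is an instance of the standard comparison of projections with respect to the trace of [3, Section 5]. A measurable family of operators on the spaces $\ell^2(T)$ is called *equivariant* if it commutes with all isomorphisms of unrooted trees.

LEMMA A.3. *Let $Q$ be an equivariant orthogonal projection, and let $E\ge0$.*

(i) *If, almost surely, every $\varphi\in\operatorname{ran}Q$ lies in the form domain and satisfies $\mathcal E_T(\varphi)\le E\|\varphi\|^2$, then $\sigma_p(E)\ge\mathbb E_p\langle\delta_o,Q\delta_o\rangle$.*

(ii) *If, almost surely, every nonzero $\varphi\in\ker Q$ in the form domain satisfies $\mathcal E_T(\varphi)>E\|\varphi\|^2$, then $\sigma_p(E)\le\mathbb E_p\langle\delta_o,Q\delta_o\rangle$.*

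PROOF. Let $P_1,P_2$ be equivariant orthogonal projections with $\operatorname{ran}P_1\cap\ker P_2=\{0\}$. The partial isometry $V$ in the polar decomposition of $P_2P_1$ is equivariant, and it satisfies $V^*V=P_1$ and $VV^*\le P_2$. Mass transport applied to $\langle\delta_v,V\delta_w\rangle^2$ gives
$$\mathbb E_p\langle\delta_o,P_1\delta_o\rangle=\mathbb E_p\langle\delta_o,VV^*\delta_o\rangle\le\mathbb E_p\langle\delta_o,P_2\delta_o\rangle .$$
Let $P:=1_{[0,E]}(\Delta_T)$. By the spectral theorem, we may take $(P_1,P_2)=(Q,P)$ in case (i) and $(P_1,P_2)=(P,Q)$ in case (ii). Now use (2.2). $\square$

The last result uses the decomposition into islands and oceans due to Virág [15], which is also the basis of [9, 13]. From it we derive a form inequality that keeps the full energy inside each island. This is what preserves the Lifshitz constant.

LEMMA A.4. *Let $\delta\in\,]0,1[$, and let $T$ be an infinite, locally finite tree in which each vertex lies in only finitely many isolated sets. Then there is a family of disjoint isolated sets, defined in an isomorphism-invariant way, for which (3.8) holds with $\kappa=\delta^2/72$.*

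PROOF. For a finite vertex set $A$, put $\iota(A):=\delta|A|-|\partial A|$. This function is supermodular:
$$\iota(A\cup A')+\iota(A\cap A')\ge\iota(A)+\iota(A').$$
Call a finite set $S$ a *core* if $\iota(A)<\iota(S)$ for all $A\subsetneq S$.

If $S$ is a core, then supermodularity gives $\iota(A\cup S)\ge\iota(A)$ for every finite $A$, with strict inequality unless $S\subseteq A$. Applying this twice shows that the union of two cores is a core. The components of a core are cores, because $\iota$ is additive over components. A nonempty connected core is isolated.

Let $U$ be the union of all cores, and put $O:=T\setminus U$. Every finite connected subset of $U$ lies in a connected core. By the hypothesis, the components of $U$ are therefore finite, and they are themselves cores. These components are the islands.

Let $A\subseteq O$ be finite, and let $W$ be the union of the islands adjacent to $A$. An inclusion-minimal maximizer of $\iota$ among the subsets of $A\cup W$ is a core, and hence a subset of $W$. Since $W$ is a core, it follows that $\iota(A\cup W)\le\iota(W)$. With $e(\cdot,\cdot)$ denoting the number of edges between two sets, this reads
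$$\delta|A|+e(A,U)\le e(A,O\setminus A).$$
As $A$ spans a forest, we deduce that
$$\sum_{v\in A}\deg v\le2|A|+e(A,U)+e(A,O\setminus A)\le\frac3\delta\,e(A,O\setminus A).$$

Let $\varphi$ be finitely supported, and put $X:=\sum_{v\in O}\deg(v)\varphi(v)^2$. We apply the last inequality to $A=\{v\in O:\varphi(v)^2>s\}$ and integrate over $s>0$. Together with the Cauchy–Schwarz inequality, this gives
$$X\le\frac3\delta\sum_{[v,w]\subseteq O}\big|\varphi(v)^2-\varphi(w)^2\big|\le\frac3\delta\sqrt{2X\,\mathcal E_O(\varphi)},$$
where $\mathcal E_O$ is the form of the subgraph induced on $O$. Hence
$$\mathcal E_O(\varphi)\ge4\kappa X\ge2\kappa\sum_{w\in O}\big(1+e(\{w\},U)\big)\varphi(w)^2 .$$
For each edge $[v,w]$ with $v\in U$ and $w\in O$, we have
$$\big(\varphi(v)-\varphi(w)\big)^2+2\kappa\varphi(w)^2\ge\kappa\varphi(v)^2 .$$
Adding the contributions of all edges of $T$, we arrive at
$$\mathcal E_T(\varphi)\ge\kappa\sum_{w\in O}\varphi(w)^2+\sum_{\text{islands }S}\Big[\mathcal E_S(\varphi)+\kappa\sum_{v\in S}e(\{v\},O)\,\varphi(v)^2\Big].$$
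Since $T$ is infinite, every island has a vertex adjacent to $O$. This proves (3.8) for finitely supported $\varphi$. Such functions are dense in the form domain, and Fatou's lemma extends (3.8) to all of it. $\square$
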